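\documentclass[reqno]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Pos}{\operatorname{Pos}}

\begin{document}

\title{Positive virtual characters and linear families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $S$-character of a compact group is a non-negative virtual character of mean one. In 2004, Serre asked whether every $S$-character of a simply connected compact Lie group is the squared modulus of an irreducible character. We prove that, for any compact connected Lie group, the non-negative virtual characters of a given mean form finitely many families parametrized by lattices, and that these families can be computed from the root datum. We deduce that Serre's question is decidable for each group. We also show that the leading coefficient inequality, which settles the question in rank one, fails for every simple group of higher rank. We do not obtain an answer that is uniform in the group.
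\end{abstract}

\maketitle

\section{Introduction}

In 1903, Burnside proved that an irreducible character $\chi$ of a finite group has a zero whenever its degree exceeds one \cite{Bur03}. In 1995, Zhmud' isolated the properties of $f=|\chi|^2$ used in the proof: $f$ is a virtual character, it is non-negative, and its mean is one \cite{Zhm95}. Such functions are called \emph{$S$-characters}. A finite group has finitely many of them, and they can be enumerated from the character table.

A non-abelian compact connected Lie group has infinitely many $S$-characters, but all known ones are squared moduli of irreducible characters. At Oberwolfach in 2004, Serre asked whether there are others when the group is simply connected \cite{Ser04}. He later posed the question in the following form \cite[Probl\`eme 4.5]{Ser25}.

\begin{question}[Serre]\label{Q:Serre}
Let $G$ be a compact connected Lie group. Is every $S$-character of $G$ equal to $|\chi|^2$, for an irreducible character $\chi$ of a finite connected covering of $G$?
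\end{question}

Serre gave a positive answer for tori and for $SU(2)$ \cite[Propositions 4.6 and 4.7]{Ser25}. Even for a fixed group, the question involves infinitely many integer unknowns. Neither the highest weights nor the number of irreducible constituents of an $S$-character is bounded.

In this paper, we give a finite description of the $S$-characters of every compact connected Lie group, and more generally of its non-negative virtual characters of any fixed mean. After multiplication by the Weyl density, they form finitely many families of exponential sums. Within a family, the coefficients are fixed and the frequencies vary in a lattice. The families are computable, see Theorem \ref{Thm:families}. In Theorem \ref{Thm:decide}, we obtain an algorithm which takes the root datum of $G$ and answers Question \ref{Q:Serre} for $G$.

This falls short of a yes or no answer for all groups. The algorithm is far from practical, and we have not run it for any group. In Theorem \ref{Thm:real}, we exhibit an obstacle to a uniform argument: in higher rank, the integrality of the leading coefficient does not force the mean to be at least one. The results are collected in \S\ref{Sec:Summary}.

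We pass from the group to its maximal torus in \S\ref{Sec:Fourier}. Positivity turns the mean into an $L^1$ norm, and integrality then bounds the number of Fourier coefficients. Weyl invariance and vanishing on the mirrors become linear conditions on the frequencies. In \S\ref{Sec:subtori}, we show that positivity is also governed by finitely many systems of linear conditions.

\section{Background}

For a finite group, the $S$-characters are the lattice points of a simplex. Breuer, Joswig and Malle enumerated these points for many groups, and found non-trivial $S$-characters with no zero of prime power order \cite{BJM24}. For Lie groups, Serre also asked whether every $S$-character other than $1$ has a zero, and whether it has one of finite order \cite[Probl\`eme 4.4]{Ser25}. He showed that a positive answer to Question \ref{Q:Serre} for $G$ gives such a zero.

We use three classical tools. The first is the solution of Littlewood's conjecture on the $L^1$ norm of exponential sums, due to Konyagin \cite{Kon81} and to McGehee, Pigno and Smith \cite{MPS81}. The second is Lawrence's theorem \cite{Law91} that the closed subgroups of a torus avoiding an open set have finitely many maximal members. We need an algorithmic version, and we include the proof, which is the usual Fourier argument for this theorem. The third is Tarski's decision procedure for first order sentences over the ordered field $\R$ \cite{Tar51}.

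Our bound on the number of parameters of a family uses the exponential moment argument familiar from Chang's lemma \cite{Cha02}. Lemma \ref{Lem:cover} is the lattice case of a lemma of Neumann \cite{Neu54}.

\section{Preliminaries}

Let $G$ be a compact connected Lie group with \textbf{maximal torus} $T$. We refer to \cite{BtD85} for the standard facts below. All Haar measures have total mass one, and $\TT$ is the unit circle.

Let $X$ be the \textbf{character lattice} of $T$. We write $e^{\lambda}$ for the function on $T$ given by $\lambda\in X$. Let $R\subset X$ be the set of \textbf{roots}, $R_+$ a set of positive roots, and $\rho$ half the sum of $R_+$. Let $W$ be the \textbf{Weyl group}, with sign character $\varepsilon$. Restriction to $T$ identifies the ring of virtual characters of $G$ with $\Z[X]^W$.

The \textbf{Weyl density} is
$$D=\prod_{\alpha\in R}(1-e^{\alpha})=\prod_{\alpha\in R_+}|1-e^{\alpha}|^2.$$
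Its zero set is the union of the \textbf{mirrors} $\ker e^{\alpha}$. The \textbf{mean} of a continuous class function $f$ is given by the Weyl integration formula
\begin{equation}\label{Equ:Weyl}
\int_G f=\frac{1}{|W|}\int_T fD.
\end{equation}

\begin{definition}
For an integer $m\geq1$, let $\Pos_m(G)$ be the set of virtual characters of $G$ of mean $m$ whose values are real and non-negative. Thus $\Pos_1(G)$ is the set of $S$-characters. We put $K=m|W|$.
\end{definition}

Let $P$ be the \textbf{weight lattice} of the root system $R$, inside the rational span of $R$. For $\mu\in P$, define
\begin{equation}\label{Equ:square}
B_{\mu}=\sum_{v,w\in W}\varepsilon(vw)e^{v\mu-w\mu}\in\Z[X].
\end{equation}
This is the squared modulus of the anti-symmetric sum $\sum_w\varepsilon(w)e^{w\mu}$. It is zero when $\mu$ is singular.

\begin{definition}
We call an $S$-character of $G$ standard, if it equals $|\chi|^2$ for an irreducible character $\chi$ of a finite connected covering of $G$.
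\end{definition}

\begin{lemma}\label{Lem:standard}
An $S$-character $f$ is standard iff $fD=B_{\mu}$ for some $\mu\in P$.
\end{lemma}

\begin{proof}
Suppose $f=|\chi|^2$, where $\chi$ has highest weight $\nu$. Let $\mu$ be the component of $\nu+\rho$ in the span of $R$. Then $\mu\in P$, and the remaining component is fixed by $W$. The Weyl character formula gives $fD=B_{\mu}$.

Conversely, suppose $fD=B_{\mu}$. Since $f\neq0$, the weight $\mu$ is regular, and we may take it dominant. Let $Z$ be the identity component of the center of $G$, and let $G_{sc}$ be the simply connected covering of the derived group. The finite covering $Z\times G_{sc}$ of $G$ has an irreducible character $\chi$ which is trivial on $Z$ and has highest weight $\mu-\rho$. Then $|\chi|^2D=B_{\mu}$, so $f=|\chi|^2$.
\end{proof}

We use the following form of Littlewood's conjecture.

\begin{theorem}[McGehee--Pigno--Smith \cite{MPS81}]\label{Thm:MPS}
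There is an absolute constant $C$ such that, for all integers $n_1<\cdots<n_s$ and all $a_1,\ldots,a_s\in\C$,
$$\sum_{j=1}^s\frac{|a_j|}{j}\leq C\int_{\TT}\Big|\sum_{j=1}^sa_jz^{n_j}\Big|.$$
\end{theorem}

We fix an integer $C$ with this property. In statements about algorithms, the group $G$ is given by its root datum, and a subgroup of a lattice is given by generators. Kernels, images, intersections and indices of such subgroups are computable by the Smith normal form.

\section{Fourier duality}\label{Sec:Fourier}

In this section, we describe the functions $fD$, for $f\in\Pos_m(G)$, by their Fourier coefficients.

\begin{proposition}\label{Prop:torus}
Multiplication by $D$ is a bijection from $\Pos_m(G)$ onto the set of $F=\sum_{\nu}a_{\nu}e^{\nu}\in\Z[X]$ with the following properties:
\begin{itemize}
\item[(1)] $a_0=K$;
\item[(2)] $F$ is $W$-invariant;
\item[(3)] for any $\alpha\in R_+$, the sum of the $a_{\nu}$ over each coset of $\Z\alpha$ in $X$ is zero;
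\item[(4)] $F$ is real and non-negative on $T$.
\end{itemize}
\end{proposition}

\begin{proof}
The dual group of $\ker e^{\alpha}$ is $X/\Z\alpha$. So (3) says that $F$ vanishes on every mirror. Together with Equation \eqref{Equ:Weyl}, this shows that $fD$ satisfies (1)--(4) for any $f\in\Pos_m(G)$. The map is clearly injective.

Conversely, suppose $F$ satisfies (1)--(4). For $\alpha\in R_+$, write $\alpha=k\beta$, where $k\geq1$ and $\beta$ is primitive in $X$. Put $z=e^{\beta}$. Then $1-e^{\alpha}$ is, up to sign, the product of the primes $z-\zeta$, $\zeta^k=1$, of the unique factorization domain $\C[X]$. Distinct positive roots are not proportional. So the primes obtained from all $\alpha\in R_+$ are pairwise non-associate, and $D$ is a unit times the product of their squares.

Complete $\beta$ to a basis of $X$, and fix the other coordinates in $\TT$. As a function of $z\in\TT$, $F$ is non-negative and vanishes at $\zeta$. Hence $F$ and $\partial F/\partial z$ both vanish there. This holds for all values of the other coordinates in $\TT$, so $(z-\zeta)^2$ divides $F$.

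Therefore $D$ divides $F$ in $\C[X]$, and hence in $\Q[X]$. As a product of primitive polynomials, $D$ is primitive. By Gauss's lemma, $f=F/D$ lies in $\Z[X]$. It is $W$-invariant by (2). It is non-negative off the mirrors by (4), and hence everywhere. Its mean is $m$ by (1).
\end{proof}

\begin{proposition}\label{Prop:sparse}
Let $f\in\Pos_m(G)$, and write
$$fD=K+\sum_{i=1}^sc_ie^{\lambda_i},$$
where $0,\lambda_1,\ldots,\lambda_s$ are distinct and $c_i\neq0$. Then $|c_i|\leq K$ and $s+1\leq e^{CK}$.
\end{proposition}

\begin{proof}
The function $F=fD$ is non-negative, so $|c_i|\leq\int_T|F|=K$.

Choose a homomorphism $\xi:\TT\to T$ such that the integers $0,\langle\lambda_1,\xi\rangle,\ldots,\langle\lambda_s,\xi\rangle$ are distinct. This only requires $\xi$ to avoid finitely many hyperplanes in the cocharacter lattice. Then $F\circ\xi$ is non-negative with constant term $K$, so its $L^1$ norm is $K$. It has exactly $s+1$ non-zero coefficients, and they are integers. By Theorem \ref{Thm:MPS},
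$$\log(s+1)\leq\sum_{j=1}^{s+1}\frac1j\leq CK.$$
\end{proof}

\section{Positive subtori}\label{Sec:subtori}

By a \emph{subtorus} of $\TT^s$, we mean a closed connected subgroup $H$. We specify it by its annihilator $H^{\perp}\subset\Z^s$. For $c\in\Z^s$, define a function on $\TT^s$ by
$$\ell_c(z)=K+\sum_{i=1}^sc_iz_i.$$

\begin{definition}
We call a subtorus $H$ positive for $c$, if $\ell_c(H)\subset[0,\infty)$.
\end{definition}

\begin{theorem}\label{Thm:subtori}
Given $K$ and $c$, one can compute a finite set $\mathcal{H}(c)$ of positive subtori, such that every positive subtorus is contained in a member of $\mathcal{H}(c)$.
\end{theorem}

\begin{proof}
For any subtorus $H$, we compute a finite set of positive subtori of $H$, such that every positive subtorus of $H$ is contained in one of them. We use recursion on $\dim H$. The theorem is the case $H=\TT^s$.

Choose a basis of $\Z^s/H^{\perp}$, and identify $H$ with $\TT^d\subset\R^{2d}$. Then
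$$Y=\{z\in H:\ell_c(z)\in[0,\infty)\}$$
is a closed semi-algebraic set defined over $\Q$. By Tarski's theorem, we can decide whether $Y=H$. If so, we return $\{H\}$.

Suppose $Y\neq H$. The complement of $Y$ is a non-empty open set. So there is a continuous real function on $H$ which equals $-1$ on $Y$ and has integral $1$. Approximating it uniformly, we obtain a real-valued trigonometric polynomial
$$q=\sum_{\psi}q_{\psi}\psi,\qquad q_{\psi}\in\Q(i),$$
where $\psi$ runs over finitely many characters of $H$, such that
\begin{equation}\label{Equ:test}
\int_Hq>0\qquad\text{and}\qquad q<0\ \text{ on }Y.
\end{equation}
For a given $q$, Condition \eqref{Equ:test} is decidable by Tarski's theorem. There are countably many candidates, so we find such a $q$ by enumeration.

Let $H'\subset H$ be a positive subtorus. Then $H'\subset Y$, so
$$\sum_{\psi|_{H'}=1}q_{\psi}=\int_{H'}q<0<\int_Hq.$$
Therefore some non-trivial character $\psi$ occurring in $q$ is trivial on $H'$. Since $H'$ is connected, it lies in the identity component of $\ker\psi$, which is a subtorus of dimension $d-1$.

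We apply the procedure to these finitely many subtori, and return the union of the results. When $d=0$, there is no non-trivial character, and we return the empty set.
\end{proof}

\section{Linear families}\label{Sec:families}

We now record the discrete data attached to an element of $\Pos_m(G)$. Throughout, we put $c_0=K$ and $\lambda_0=0$.

\begin{definition}[Patterns]\label{Def:pattern}
A pattern $\pi$ of mean $m$ consists of:
\begin{itemize}
\item[(1)] an integer $s\geq0$ with $s+1\leq e^{CK}$, and a vector $c\in\Z^s$ with $1\leq|c_i|\leq K$;
\item[(2)] an action of $W$ on $\{1,\ldots,s\}$ such that $c_{wi}=c_i$;
\item[(3)] for each $\alpha\in R_+$, an equivalence relation $\sim_{\alpha}$ on $\{0,\ldots,s\}$ such that the $c_i$ sum to zero over each class;
\item[(4)] a subtorus $H\in\mathcal{H}(c)$.
\end{itemize}
\end{definition}

\begin{definition}[Linear families]\label{Def:family}
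The lattice $L_{\pi}$ of a pattern $\pi$ is the subgroup of $X^s$ consisting of all $\lambda=(\lambda_1,\ldots,\lambda_s)$ such that
\begin{align}
w\lambda_i&=\lambda_{wi} &&\text{for all } w\in W,\ 1\leq i\leq s;\label{Equ:L1}\\
\lambda_i-\lambda_j&\in\Z\alpha &&\text{whenever } i\sim_{\alpha}j;\label{Equ:L2}\\
\textstyle\sum_iu_i\lambda_i&=0 &&\text{for all } u\in H^{\perp}.\label{Equ:L3}
\end{align}
We call $\lambda\in L_{\pi}$ admissible, if $\lambda_0,\ldots,\lambda_s$ are distinct. We call $\pi$ realizable, if $L_{\pi}$ has an admissible element. We define
$$F_{\pi,\lambda}=K+\sum_{i=1}^sc_ie^{\lambda_i},\qquad f_{\pi,\lambda}=\frac{F_{\pi,\lambda}}{D}.$$
\end{definition}

\begin{example}
For $G=SU(2)$, we have $X=\Z$ and $D=2-z^2-z^{-2}$. The square of the irreducible character of degree $k$ is $(2-z^{2k}-z^{-2k})/D$. These squares form one linear family, with $c=(-1,-1)$ and $\lambda=(2k,-2k)$.
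\end{example}

The next lemma allows us to test statements about all elements of a lattice.

\begin{lemma}\label{Lem:cover}
Let $M_1,\ldots,M_r$ be subgroups of a lattice $L$.
\begin{itemize}
\item[(1)] They cover $L$ iff those of finite index cover $L$. In particular, it is decidable whether they cover $L$.
\item[(2)] If they do not cover $L$ and $L\neq0$, then infinitely many elements of $L$ lie outside their union.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the intersection of $L$ with all the $M_j$ of finite index. Whether these $M_j$ cover $L$ can be checked in the finite group $L/M$.

If they do not, then they all miss some coset $x+M$. The remaining $M_j$ lie in proper subspaces of $L\otimes\Q$. The coset $x+M$ is Zariski dense in $L\otimes\Q$, so it is not contained in the union of these subspaces. When $L\neq0$, the same holds after adding finitely many points to the union.
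\end{proof}

\begin{theorem}\label{Thm:families}
Let $G$ be a compact connected Lie group and let $m\geq1$. The realizable patterns of mean $m$ form a finite set. This set, and the lattices $L_{\pi}$, can be computed from $m$ and the root datum of $G$. Moreover,
$$\Pos_m(G)=\{f_{\pi,\lambda}:\pi\text{ is a realizable pattern of mean }m,\ \lambda\in L_{\pi}\text{ is admissible}\}.$$
\end{theorem}

\begin{proof}
There are finitely many choices for the data (1)--(3) in Definition \ref{Def:pattern}. By Theorem \ref{Thm:subtori}, there are finitely many choices for (4), and we can list them. Each $L_{\pi}$ is the kernel of an explicit homomorphism of finitely generated abelian groups, so it is computable. A pattern is realizable iff $L_{\pi}$ is not covered by the subgroups
\begin{equation}\label{Equ:Nij}
N_{ij}=\{\lambda\in L_{\pi}:\lambda_i=\lambda_j\},\qquad 0\leq i<j\leq s.
\end{equation}
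This is decidable by Lemma \ref{Lem:cover}.

For $\lambda\in X^s$, define the homomorphism
$$\iota_{\lambda}:T\to\TT^s,\qquad t\mapsto(e^{\lambda_1}(t),\ldots,e^{\lambda_s}(t)).$$
Then Equation \eqref{Equ:L3} is equivalent to $\iota_{\lambda}(T)\subset H$.

Let $\lambda\in L_{\pi}$ be admissible. We check the four conditions of Proposition \ref{Prop:torus} for $F_{\pi,\lambda}$. Its constant term is $K$, since $\lambda_i\neq0$ for $i\geq1$. It is $W$-invariant by Equation \eqref{Equ:L1}. By Equation \eqref{Equ:L2}, the indices $i$ for which $\lambda_i$ lies in a given coset of $\Z\alpha$ form a union of classes of $\sim_{\alpha}$. So the coefficients over that coset sum to zero. Finally, $F_{\pi,\lambda}=\ell_c\circ\iota_{\lambda}$ is non-negative, since $H$ is positive. Therefore $f_{\pi,\lambda}\in\Pos_m(G)$.

Conversely, let $f\in\Pos_m(G)$, and write $fD$ as in Proposition \ref{Prop:sparse}. This gives $\lambda$ and the datum (1). The group $W$ permutes $\lambda_1,\ldots,\lambda_s$ and preserves the coefficients, which gives (2). Define $i\sim_{\alpha}j$ by $\lambda_i-\lambda_j\in\Z\alpha$. By Proposition \ref{Prop:torus}, this gives (3). The image $\iota_{\lambda}(T)$ is a subtorus, and it is positive because $\ell_c\circ\iota_{\lambda}=fD$. By Theorem \ref{Thm:subtori}, it lies in some $H\in\mathcal{H}(c)$, which gives (4). For the resulting pattern $\pi$, the element $\lambda\in L_{\pi}$ is admissible, and $f=f_{\pi,\lambda}$.
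\end{proof}

Our bound on the number of terms is exponential in $K$, but the number of parameters is polynomial.

\begin{proposition}\label{Prop:rank}
For any realizable pattern $\pi$, we have $\dim H\leq2CK^3$. Consequently,
$$\operatorname{rank}L_{\pi}\leq2CK^3\dim T.$$
\end{proposition}

\begin{proof}
Since $H$ contains $\iota_{\lambda}(T)$ for an admissible $\lambda$, the characters $1,z_1,\ldots,z_s$ are distinct on $H$. So $p=\ell_c/K$ is a probability density on $H$, and
$$\int_Hp\,\overline{z_i}=\frac{c_i}{K},\qquad p\leq s+1\leq e^{CK}.$$

Let $d=\dim H$. The $z_i$ generate the character lattice of $H$, so we may assume that $z_1,\ldots,z_d$ are linearly independent in it. They define a surjection $H\to\TT^d$. Hence they are independent and uniformly distributed for the Haar measure of $H$. Put
$$S=\sum_{i=1}^d\operatorname{sgn}(c_i)\operatorname{Re}z_i.$$
Then $\int_HpS\geq d/K$. By Jensen's inequality,
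$$e^{d/K^2}\leq\int_Hp\,e^{S/K}\leq e^{CK}\big(\cosh(1/K)\big)^d\leq e^{CK+d/(2K^2)}.$$
Therefore $d\leq2CK^3$. Finally, $\lambda\mapsto\iota_{\lambda}$ embeds $L_{\pi}$ in $\operatorname{Hom}(T,H)$, which has rank $d\dim T$.
\end{proof}

\begin{corollary}
Let $G'$ be any compact Lie group, with identity component $G$. The non-zero restrictions to $G$ of the $S$-characters of $G'$ lie in finitely many linear families.
\end{corollary}

\begin{proof}
Such a restriction is a non-negative virtual character of $G$. Its mean is a positive integer which is at most $[G':G]$.
\end{proof}

\section{Serre's question}\label{Sec:Serre}

We compare the linear families of mean one with the standard $S$-characters.

\begin{proposition}\label{Prop:squares}
Let $\pi$ be a pattern of mean one. Then
$$\Sigma_{\pi}=\{\lambda\in L_{\pi}:F_{\pi,\lambda}=B_{\mu}\text{ for some }\mu\in P\}$$
is a finite union of subgroups of $L_{\pi}$, and these subgroups are computable.
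\end{proposition}

\begin{proof}
By Equation \eqref{Equ:square}, we can write
$$F_{\pi,\lambda}-B_{\mu}=\sum_{j\in J}b_je^{\nu_j(\lambda,\mu)},\qquad J=\{0,\ldots,s\}\sqcup(W\times W).$$
Here the integers $b_j$ do not depend on $(\lambda,\mu)$, and each $\nu_j:L_{\pi}\times P\to X$ is a homomorphism.

Call a partition $\tau$ of $J$ balanced, if the $b_j$ sum to zero over each block. For such a $\tau$, let $V_{\tau}$ be the subgroup of $L_{\pi}\times P$ on which $\nu_j=\nu_{j'}$ whenever $j$ and $j'$ lie in the same block. The displayed sum is zero for every $(\lambda,\mu)\in V_{\tau}$. Conversely, suppose the sum is zero for $(\lambda,\mu)$. Grouping equal frequencies gives a balanced partition $\tau$ with $(\lambda,\mu)\in V_{\tau}$.

Therefore $\Sigma_{\pi}$ is the union of the projections to $L_{\pi}$ of the finitely many subgroups $V_{\tau}$.
\end{proof}

\begin{theorem}\label{Thm:decide}
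There is an algorithm which, given the root datum of a compact connected Lie group $G$, decides whether every $S$-character of $G$ is standard. If not, it produces a non-standard $S$-character, and $G$ has infinitely many of them.
\end{theorem}

\begin{proof}
Compute the realizable patterns of mean one by Theorem \ref{Thm:families}. By Lemma \ref{Lem:standard}, for an admissible $\lambda\in L_{\pi}$, the $S$-character $f_{\pi,\lambda}$ is standard iff $\lambda\in\Sigma_{\pi}$. So every $S$-character of $G$ is standard iff
\begin{equation}\label{Equ:cover}
L_{\pi}=\Sigma_{\pi}\cup\bigcup_{0\leq i<j\leq s}N_{ij}
\end{equation}
for every realizable $\pi$, where $N_{ij}$ is defined in Equation \eqref{Equ:Nij}. By Proposition \ref{Prop:squares}, the right side is a finite union of computable subgroups. So Equation \eqref{Equ:cover} is decidable by Lemma \ref{Lem:cover}.

Suppose it fails for $\pi$. By enumerating $L_{\pi}$, we find an element $\lambda$ outside the right side, and $f_{\pi,\lambda}$ is non-standard. We have $s\geq1$. Indeed, if $s=0$, then Definition \ref{Def:pattern}(3) forces $R=\emptyset$, and $f_{\pi,\lambda}=1$ is standard. Hence $L_{\pi}\neq0$, and by Lemma \ref{Lem:cover} there are infinitely many such $\lambda$. They are admissible, so each $S$-character arises from at most $s!$ of them.
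\end{proof}

\begin{remark}
When the algorithm returns a positive answer, every $S$-character $f\neq1$ of $G$ has a zero of finite order, by \cite[Th\'eor\`eme 3.2]{Ser25}. When it returns a negative answer, it does not decide Serre's problem on zeros.
\end{remark}

\section{Leading coefficients}\label{Sec:real}

In this section, $G$ is simple and simply connected. Let $\chi_{\nu}$ be the irreducible character with highest weight $\nu$. Let $\hgt$ be the linear function on $X\otimes\R$ which equals one on the simple roots.

\begin{definition}
Let $f=\sum_{\nu}a_{\nu}\chi_{\nu}$ be a finite sum with real coefficients. Suppose that exactly one weight $\nu$ has maximal height among those with $a_{\nu}\neq0$. We call this $a_{\nu}$ the leading coefficient of $f$.
\end{definition}

Let $G=SU(2)$, and let $f\geq0$ have mean $m$ and leading coefficient $a$. Let $d$ be the degree of the Laurent polynomial $fD$. Averaging $fD$ over translations by the $d$-th roots of unity gives $2m-a(z^d+z^{-d})\geq0$. Hence
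\begin{equation}\label{Equ:leading}
m\geq|a|.
\end{equation}
In case of equality, $fD$ has $d$ double zeros on a coset of these roots of unity, so $fD=2m-a(z^d+z^{-d})$. If $m=1$ and $a$ is an integer, then equality holds. Vanishing at $z=\pm1$ then forces $a=1$ and $d$ even, so $f$ is standard.

Thus in rank one, only the integrality of the leading coefficient is needed. Proposition \ref{Prop:sparse} uses the integrality of all coefficients. The next theorem shows that Inequality \eqref{Equ:leading} is not available as a substitute.

\begin{theorem}\label{Thm:real}
Let $G$ be simple and simply connected, of rank at least two. There is a non-negative finite real combination of irreducible characters of $G$ whose leading coefficient is $\pm1$ and whose mean is less than $3/4$.
\end{theorem}

\begin{proof}
We first construct a function on $T$, and then make it vanish on the mirrors.

Put $\mu=2\rho$, and let $\alpha$ be a simple root. The weights $\mu-2\alpha$ and $-\mu$ lie in $W\mu$, and $-\alpha$ lies in $W\alpha$. So the average over $W$ of $|\sqrt2+e^{\mu}+e^{\mu-2\alpha}|^2$ is
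$$E=4+\frac{4\sqrt2}{|W|}\sum_{w\in W}e^{w\mu}+\frac{2}{|W|}\sum_{w\in W}e^{2w\alpha}\geq0.$$

Since the rank is at least two, the highest root $\theta$ is the sum of two distinct positive roots. As $\mu$ is the sum of all positive roots, $\hgt(\mu)\geq2\hgt(\theta)$, with equality only if $\mu=2\theta$. Therefore every frequency of $E$ other than $\mu$ has height less than $\hgt(\mu)$. Let $c$ be the coefficient of $e^{\mu}$ in $E$. Then $c\geq4\sqrt2/|W|$.

For $N\geq1$, put
$$p_N(z)=1-\frac{z+\cdots+z^N}{N},\qquad h=\prod_{\beta\in R_+}p_N(e^{-\beta})^2,\qquad J=|h|=\prod_{\beta\in R}p_N(e^{\beta}).$$
Since $p_N(1)=0$, both $h$ and $J$ are divisible by $D$ in $\R[X]$. The function $J$ is $W$-invariant. The constant term of $h$ is $1$, and its other frequencies have negative height.

We have $|p_N|\leq2$ on $\TT$, and $p_N(z)\to1$ for $z\in\TT\setminus\{1\}$. Given $\delta>0$, by dominated convergence we can fix $N$ such that
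$$\int_T|h-J|<\delta,\qquad\int_TJ<1+\delta.$$
The function $u=c\sum_{w}|w(h-J)/D|$ is continuous and $W$-invariant. The longest element $w_0$ of $W$ satisfies $w_0h=\overline{h}$, so $u(t^{-1})=u(t)$. Hence there is a real-valued $q\in\R[X]^W$ with $u\leq q\leq u+\delta$.

For $k\geq1$, put $E_k(t)=E(t^k)$ and
$$F_k=JE_k+c\sum_{w\in W}w\big(e^{k\mu}(h-J)\big)+qD.$$
Then $F_k\in\R[X]^W$ is divisible by $D$. The middle sum is real-valued, since $w_0\mu=-\mu$ and $w_0h=\overline{h}$. Its absolute value, including the factor $c$, is at most $uD\leq qD$. So $F_k\geq0$.

Now take $k$ large, with $N$ and $q$ fixed. Every frequency of $F_k$ lies within a bounded distance of $k\nu$, for some frequency $\nu$ of $E$. Since $\mu$ is regular, the terms near $k\mu$ add up to
$$ce^{k\mu}J+ce^{k\mu}(h-J)=ce^{k\mu}h.$$
So $ce^{k\mu}$ is the unique term of maximal height in $F_k$. The terms near $0$ add up to $4J+qD$. Since $\int_TD=|W|$, we obtain
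$$\int_TF_k\leq4(1+\delta)+c|W|\delta+|W|\delta.$$

The unique term of maximal height in $D$ is $\pm e^{\mu}$. Therefore $f=F_k/(cD)$ is a non-negative element of $\R[X]^W$ with leading coefficient $\pm1$. By Equation \eqref{Equ:Weyl}, its mean is at most
$$\frac{4(1+\delta)+(c+1)|W|\delta}{c|W|}.$$
As $\delta\to0$, this bound tends to $4/(c|W|)\leq1/\sqrt2<3/4$.
\end{proof}

\section{Summary}\label{Sec:Summary}

\textbf{Main results:}
Let $G$ be a compact connected Lie group with maximal torus $T$, character lattice $X$, Weyl group $W$ and Weyl density $D$. Let $m\geq1$ and $K=m|W|$.

There is a finite list of pairs $(c,L)$, where $c\in\Z^s$ and $L$ is a subgroup of $X^s$, such that the non-negative virtual characters of $G$ of mean $m$ are exactly the functions
$$\frac{1}{D}\Big(K+\sum_{i=1}^sc_ie^{\lambda_i}\Big),\qquad\lambda\in L,\quad0,\lambda_1,\ldots,\lambda_s\text{ distinct}.$$
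The list is computable from $m$ and the root datum. For an absolute constant $C$, we have
$$|c_i|\leq K,\qquad s+1\leq e^{CK},\qquad\operatorname{rank}L\leq2CK^3\dim T.$$

For $m=1$, Serre's question for $G$ is equivalent to finitely many statements that an explicit lattice is covered by finitely many explicit subgroups. It is therefore decidable. If the answer for $G$ is negative, then $G$ has infinitely many non-standard $S$-characters.

In rank one, the mean of a non-negative real combination of characters is at least the absolute value of its leading coefficient. This inequality fails for every simple simply connected group of rank at least two. Whether Serre's question has a positive answer for all $G$ remains open.

\end{document}
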